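\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Frozen facets in crystal surface diffusion]{Frozen facets and failure of the continuum equation for crystal surface diffusion below the roughening temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

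\begin{document}

\begin{abstract}
We study volume-preserving surface diffusion in the $(2+1)$-dimensional solid-on-solid model, in a square of side $N$ with zero boundary values. The standard continuum description of this process, on the time scale $N^4$, is the fourth-order equation
$$
\partial_t u=\dv(\sM\nabla\phi),\qquad \phi\in-\dv\partial\sigma(\nabla u),
$$
where $\sigma$ is the surface tension. It was proposed for faceted crystals by H. Spohn (\emph{J. Phys. I France}, 3, 69--81, 1993). We prove that, at every temperature below the roughening transition, this equation is not the hydrodynamic limit for all well-prepared data, whatever the positive mobility $\sM$. For each small volume we construct a continuous curve of Lipschitz profiles, ending at the equilibrium shape, at each of which the atomistic surface can stay at rest for a time $e^{cN}$. Only the endpoint of the curve is stationary for the equation.
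\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A crystal that is not in its equilibrium shape relaxes because atoms hop along its surface. Continuum theory replaces this process by a fourth-order parabolic equation for the height. Here we ask whether that equation describes the atoms when the crystal has facets, and we prove that in general it does not.

\medskip

The microscopic problem is the solid-on-solid (SOS) model. Let $\Lambda=\Lambda_N=\{1,\dots,N\}^2$. A configuration is a function $h:\Z^2\to\Z$ that vanishes outside $\Lambda$. Its energy at inverse temperature $\beta$ is
$$
H(h)=\beta\sum_{xy}|h_x-h_y|,
$$
where the sum runs over the edges of $\Z^2$. The top atom of a column jumps to a neighboring column according to the generator
\begin{equation}\label{micro}
\mathcal Lf(h)=\sum_{x,y\in\Lambda,\ x\sim y}c_{x,y}(h)\big(f(h^{x,y})-f(h)\big),\qquad h^{x,y}=h-1_{\{x\}}+1_{\{y\}}.
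\end{equation}
We assume only boundedness, uniformly in $N$, and detailed balance:
$$
0\le c_{x,y}\le c_*,\qquad e^{-H(h)}c_{x,y}(h)=e^{-H(h^{x,y})}c_{y,x}(h^{x,y}).
$$
This covers the Metropolis rates and the Arrhenius rates $c_{x,y}(h)=\exp(H(h)-H(h-1_{\{x\}}))$ used by Krug, Dobbs \& Majaniemi \cite{KDM} and Marzuola \& Weare \cite{MW}. The macroscopic profile of $h$ on $\Omega=(0,1)^2$, and the rescaled process, are
$$
u_h(z)=N^{-1}h_{\lceil Nz\rceil},\qquad u_N(t)=u_{h(N^4t)}.
$$

\medskip

The macroscopic problem is
\begin{equation}\label{macro}
\begin{cases}
\partial_t u=\dv(\sM\nabla\phi),\quad \phi\in-\dv\partial\sigma(\nabla u)&\text{in }(0,T)\times\Omega,\\
u=0,\quad \sM\nabla\phi\cdot n=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Here $\sigma$ is the surface tension of the SOS model, $\phi$ is the chemical potential and $\sM$ is a positive definite mobility. Spohn \cite{Sp} proposed this equation below the roughening temperature, where it becomes a free boundary problem for the facets. Constant mobility gives the formal scaling limit of the Arrhenius dynamics \cite{KDM,MW}. Equations of this type were analyzed as subgradient flows by Kashima \cite{Ka} and Giga \& Kohn \cite{GK}. Slope-dependent mobilities were derived by Margetis \& Kohn \cite{MK}. The choice $\sM=e^\phi$ gives the exponential equation $\partial_tu=\Delta e^\phi$ of \cite{KDM}, which Liu, Lu, Margetis \& Marzuola \cite{LLMM} studied in the presence of facets. For a quadratic $\sigma$ it becomes $\partial_tu=\Delta e^{-\Delta u}$. Granero-Belinch\'on \& Magliocca \cite{GM} and Liu \& Strain \cite{LS} proved that small solutions of this last equation decay to equilibrium.

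The passage from atoms to \eqref{macro} is a theorem for the Ginzburg--Landau model, which has real heights, a uniformly convex interaction and no facets. Following Funaki \& Spohn \cite{FuS}, Nishikawa \cite{Ni} proved that its conservative dynamics converges to \eqref{macro}, with exactly these boundary conditions, and that the solution tends to the equilibrium (Wulff) shape. For faceted crystals the validity of \eqref{macro} has remained in doubt; see the survey of Kohn \cite{Ko}. In particular, Margetis, Fok, Aziz \& Stone \cite{MFAS} observed numerically that deterministic step models disagree with the variational conditions at the facet edge.

Our main contribution is that the analogue of Nishikawa's theorem is false for \eqref{micro} throughout the faceted phase. It fails for well-prepared initial data whose profile has arbitrarily small slope and is arbitrarily close to the Wulff shape. No choice of positive mobility, and no other polynomial time scale, repairs it.

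\subsection{Notation \& Basic Tools}

We write $|\cdot|$ for the maximum norm on $\R^2$ and use it to measure distances, diameters and Lipschitz constants. We set $|p|_1=|p_1|+|p_2|$. Constants $c,C$ may change from line to line.

For a finite $U\subset\Z^2$, let $E(U)$ be the set of edges with at least one end in $U$, and let $S_U(h)=\sum_{x\in U}h_x$. The Gibbs measure with boundary condition $b$ and field $\lambda$ is
$$
\pi^b_{U,\lambda}(h)\propto\exp\Big(-\beta\sum_{xy\in E(U)}|h_x-h_y|+\lambda S_U(h)\Big),\qquad h=b\text{ outside }U.
$$
We use the same symbol for a measure and its expectation, and we write $Z^b_U$ for the partition function at $\lambda=0$. Three elementary inequalities will be used:
\begin{gather}
|\log Z_U^b-\log Z_U^{b'}|\le\beta\sum_{x\in U,\ y\notin U,\ x\sim y}|b_y-b'_y|,\label{bc}\\
\sum_{h|_U}\exp\Big(-s\sum_{xy\in E'}|h_x-h_y|\Big)\le\coth(s/2)^{|U|},\label{tree}\\
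\sum_x|\zeta_x|\le\frac R4\sum_{xy}|\zeta_x-\zeta_y|.\label{poinc}
\end{gather}
In \eqref{tree}, $s>0$ and $E'$ is any set of edges joining every site of $U$ to $U^c$; one keeps only a spanning forest. In \eqref{poinc}, $\zeta$ is supported in a square of $R\times R$ sites; one sums over rows and columns. Thus $\pi^b_{U,\lambda}$ is well defined if $U$ fits in such a square and $|\lambda|R<4\beta$. It satisfies the FKG inequality. It is stochastically increasing in $b$ and in the field, also when the field depends on the site.

We say that $\beta$ is in the \emph{faceted phase}, or that the temperature is \emph{below roughening}, if
$$
\sup_U\pi^0_{U,0}(h_0^2)<\infty.
$$
This holds for large $\beta$ \cite{BW} and fails for small $\beta$ \cite{FrS}. The sharpness theorem of Lammers \cite{La} states that, in this phase, $\pi^0_{U,0}$ converges locally as $U\uparrow\Z^2$, and that the covariance of $\sgn h_x$ and $\sgn h_y$ in the limit decays exponentially in $|x-y|$. This covariance is nondecreasing in $U$. Indeed, given $|h|$ the signs form an Ising model with couplings $\beta\min(|h_x|,|h_y|)$, so one can apply Griffiths' inequality and the FKG inequality for $|h|$ of Lammers \& Ott \cite{LO}. Hence, in the faceted phase, for all finite $U$ and all $x,y$,
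\begin{equation}\label{sharp}
\pi^0_{U,0}(h_x^2)\le C_0,\qquad \pi^0_{U,0}(\sgn h_x\,\sgn h_y)\le C_0e^{-c_0|x-y|}.
\end{equation}
This is the only information on $\beta$ that we use.

The surface tension is
$$
\sigma(p)=-\lim_{n\to\infty}n^{-2}\log Z_{\Lambda_n}^{\lfloor p\cdot x\rfloor}.
$$
The limit exists and is a \emph{strictly convex} function of $p\in\R^2$ (Sheffield \cite[Chapters 6 and 8]{Sh}). The convergence is locally uniform by \eqref{bc}, and $\sigma$ has the symmetries of the square. Using the minimal energy and \eqref{tree}, we get, for $0<s<1$,
$$
(1-s)\beta|p|_1-\log\coth(s\beta/2)\le\sigma(p)\le\beta|p|_1.
$$
So $\sigma$ is Lipschitz, with recession function $\beta|p|_1$.

If $u\in BV_{loc}(\R^2)$ is constant outside a bounded set, we write $Du=\nabla u\,dz+D^su$ and
$$
G(u)=\int_{\R^2}\big(\sigma(\nabla u)-\sigma(0)\big)dz+\beta|D^su|_1(\R^2).
$$
Functions on $\Omega$ are always extended by zero. The \emph{free energy} of $u\in BV(\Omega)$ is $F(u)=\sigma(0)+G(u)$. It equals $\int_\Omega\sigma(\nabla u)$ on $W^{1,1}_0(\Omega)$, and its sublevel sets are compact in $L^1$. The functional $G$ is nonnegative, convex, translation invariant and lower semicontinuous in $L^1_{loc}$ \cite{AFP}. Therefore mollification does not increase $G$, and, by approximation,
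\begin{equation}\label{submod}
G(u\vee g)+G(u\wedge g)\le G(u)+G(g).
\end{equation}
Shrinking the graph of $u\in BV(\Omega)$ towards the center of $\Omega$ and mollifying, we find
\begin{equation}\label{approx}
u_j\in C_c^\infty(\Omega),\qquad u_j\to u\text{ in }L^1,\qquad F(u_j)\to F(u).
\end{equation}
If $u\le a$ with $a>0$, these functions satisfy $\max u_j<a$. A \emph{Wulff shape} of volume $v$ is a minimizer of $F$ under the constraint $\int u=v$.

\section{Main Results \& discussion}

\subsection{Main results for problem \eqref{micro}}

We use the following notion of initial datum.

\begin{defin}\label{defprep}
A sequence of laws $\nu_N$ is \emph{well prepared} for $u\in BV(\Omega)$ if $\|u_h-u\|_{L^1}\to0$ in $\nu_N$-probability and
$$
N^{-2}\sum_h\nu_N(h)\big(H(h)+\log\nu_N(h)\big)\to F(u).
$$
\end{defin}

We shall see that $F(u)$ is the smallest possible value of this limit. So such data store no free energy at small scales. For $\mu,a>0$, consider the obstacle problem
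\begin{equation}\label{obst}
\text{minimize }\ F(u)-\mu\int_\Omega u\quad\text{among }u\in BV(\Omega)\text{ with }u\le a.
\end{equation}
Minimizers exist by compactness and lower semicontinuity. The dynamics \eqref{micro} has neither a field nor a ceiling. Nevertheless, it preserves these profiles.

\begin{theorem}\label{thmfrozen}
Let $\beta$ be in the faceted phase. There is $c=c(\beta)>0$ with the following property. Let $\mu,a>0$ be such that \eqref{obst} has a unique minimizer $u$. Then there are laws $\nu_N$, well prepared for $u$ and independent of the jump rates, such that for every $\delta>0$ and all large $N$,
\begin{equation}\label{frozen}
\mathbf P_{\nu_N}\Big(\sup_{0\le t\le e^{cN/\mu}}\|u_N(t)-u\|_{L^1}>\delta\Big)\le e^{-cN/\mu}.
\end{equation}
Here $\mathbf P_{\nu_N}$ is the law of the process \eqref{micro} started from $\nu_N$.
\end{theorem}

\begin{remark}
For fixed $a$, uniqueness holds for all but countably many $\mu$. The minimum in \eqref{obst} is concave in $\mu$, and where it is differentiable all minimizers have the same integral. By \eqref{submod}, the maximum of two minimizers is a minimizer, so they coincide.
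\end{remark}

\subsection{Main results for problem \eqref{macro}}

Since our conclusion is negative, we take a wide notion of solution, in which the mobility is arbitrary.

\begin{defin}\label{defsol}
A function $u$ with $u(t)$ bounded in $BV(\Omega)$ is a \emph{weak solution} of \eqref{macro} on $(0,T)$ if there are $\phi(t)\in H^1(\Omega)$ and an a.e.\ positive definite matrix field $\sM(t,z)$ such that $\sM\nabla\phi\in L^1(0,T;L^2(\Omega))$,
$$
\frac d{dt}\int_\Omega u\psi=-\int_\Omega\sM\nabla\phi\cdot\nabla\psi\quad\text{in }\mathcal D'(0,T),\text{ for all }\psi\in H^1(\Omega),
$$
and, for a.e.\ $t$,
\begin{equation}\label{subdiff}
F(g)\ge F(u(t))+\int_\Omega\phi(t)(g-u(t))\quad\text{for all }g\in BV(\Omega)\text{ with }\int g=\int u(t).
\end{equation}
\end{defin}

For a given constant mobility, this is the gradient flow of $F$ in the dual of $H^1(\Omega)$. It exists globally, is unique, and drives $F$ to its minimum at fixed volume \cite{Br}. The next result, valid for every $\beta$, provides the initial profiles.

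\begin{theorem}\label{thmcurve}
For every $P>0$ there are $A,\kappa,v_0>0$ such that the following holds for $0<v<v_0$.
\begin{enumerate}
\item There is a unique Wulff shape $w_v$ of volume $v$. Its height $a^*=\max w_v$ satisfies $a^*\ge v+2Av^2$.
\item For $a\in[v+Av^2,a^*]$, there is a unique minimizer $u_{v,a}$ of $F$ under the constraints $\int u=v$ and $u\le a$. It is $P$-Lipschitz, vanishes on $\partial\Omega$ and has maximum $a$. It is the unique minimizer of \eqref{obst} for some $\mu\in(0,\kappa/v]$.
\item The map $a\mapsto u_{v,a}$ is continuous in the uniform norm, $u_{v,a^*}=w_v$, and $F(u_{v,a})>F(w_v)$ for $a<a^*$.
\end{enumerate}
\end{theorem}

Our main result combines the two previous theorems.

\begin{theorem}\label{thmmain}
Let $\beta$ be in the faceted phase, $P>0$ and $0<v<v_0$. There is $c>0$ such that, for every $a\in[v+Av^2,a^*)$, the following holds.
\begin{enumerate}
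\item There are initial laws, well prepared for $u_{v,a}$, under which
$$
\sup_{0\le t\le e^{cN}}\|u_N(t)-u_{v,a}\|_{L^1}\to0\quad\text{in probability.}
$$
\item The limit $u(t)\equiv u_{v,a}$ is not a weak solution of \eqref{macro} on any time interval, for any mobility.
\end{enumerate}
Furthermore, there are volumes $V_N=(v+o(1))N^3$ such that, for large $N$, the spectral gap of $\mathcal L$ on $\{S_\Lambda=V_N\}$ is at most $e^{-cN}$.
\end{theorem}

\subsection{Discussion}

The mechanism is a nucleation barrier. To approach the Wulff shape, the top of $u_{v,a}$ has to rise, so new atomic layers have to appear on it. An island of radius $r$ costs a free energy of order $r$ and gains one of order $\mu r^2/N$. The barrier is therefore of order $N/\mu$. This is invisible to $F$, which records only the order $N^2$, but it stops the dynamics for an exponentially long time.

This picture comes from physics. Metastable faceted shapes were predicted by Uwaha \& Nozi\`eres \cite{UN} and Mullins \& Rohrer \cite{MR}. Combe, Jensen \& Pimpinelli \cite{CJP} found a barrier linear in the size of the crystal in simulations, and Th\"urmer et al.\ \cite{Th} observed layer-by-layer relaxation of lead crystallites. To our knowledge, the metastability had not been proved for a conservative lattice model of a crystal surface at fixed temperature, nor used to disprove the hydrodynamic limit.

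The closest rigorous results concern large $\beta$. Exponentially slow mixing caused by layer nucleation is known for the non-conservative SOS dynamics above a wall; see Cesi \& Martinelli \cite{CM}, Caputo, Lubetzky, Martinelli, Sly \& Toninelli \cite{CLMST} and Gheissari \& Lubetzky \cite{GL}. The competing states there all have the same flat macroscopic profile. Facets in equilibrium were studied by Bodineau, Schonmann \& Shlosman \cite{BSS} and Ioffe \& Shlosman \cite{IS}.

Our laws $\nu_N$ are restricted ensembles in the sense of Penrose \& Lebowitz \cite{PL}. Near the roughening point there is no Peierls argument, so we define islands through the percolation representation of \cite{Sh,LO,La}. The main new estimate, Proposition \ref{propfield}, extends \eqref{sharp} to weak fields by an induction on scales. The conservative dynamics is not monotone, and we use only its reversibility.

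We stress the scope of Theorem \ref{thmmain}. It excludes \eqref{macro} as a limit law valid for all well-prepared data, but it does not identify the evolution from general data. It uses the Dirichlet condition, and we do not settle the periodic case. We also prove no upper bound on the lifetime of the frozen states.

\section{The problem \eqref{micro}}

In this section $\beta$ is in the faceted phase.

\subsection{Islands}

Attach to the edges independent exponential variables $\xi_{xy}$ of mean one, called \emph{marks}. We write $\PP^b_{U,\lambda}$ for the product of $\pi^b_{U,\lambda}$ and their law. Given a level $k\in\Z$, an edge $xy$ is \emph{open} if
$$
2\beta\big(\min(h_x,h_y)-k\big)>\xi_{xy},
$$
and \emph{closed} otherwise. The \emph{$k$-islands} are the components of the graph formed by the sites of $\{h>k\}$ and the open edges. Islands increase with $(h,-\xi)$, and $\PP^b_{U,\lambda}$ satisfies the FKG inequality for this order. Checking the cases, we find
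\begin{equation}\label{closed}
e^{-\beta|h_x-h_y|}\,\PP(xy\text{ is closed}\mid h)=e^{-\beta(h_y-k)^+}\,e^{-\beta|h_x-(h_y\wedge k)|}.
\end{equation}

\begin{proposition}[Markov property]\label{propmarkov}
Let $B\subset W$ be finite sets, with any boundary condition outside $W$. Let $U$ be obtained from $B$ by removing the $k$-islands that are not contained in $B$. Let $\cG$ be generated by $U$, the heights outside $U$ and the marks outside $E(U)$. Then every island meeting $U$ is contained in $U$. Under $\PP^b_{W,\lambda}$, given $\cG$, the heights in $U$ and the marks of the edges inside $U$ have the law $\PP^{h\wedge k}_{U,\lambda}$.
\end{proposition}

\begin{proof}
For $U_0\subset B$, the event $\{U=U_0\}$ is the intersection of two events. The first is that every site of $B\setminus U_0$ is joined to $B^c$ by open edges outside $E(U_0)$. It depends only on the heights outside $U_0$ and the marks outside $E(U_0)$. The second is that all edges $xy$ with $x\in U_0$ and $y\notin U_0$ are closed. We integrate over the marks of these edges and apply \eqref{closed}.
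\end{proof}

The proof is a factorization of weights. It therefore applies also to the unnormalized weight on $W$, provided that the measures on subsets of $B$ are well defined.

Let $\cA^k_x(r)$ be the event that $x$ lies in a $k$-island containing a site $y$ with $|y-x|\ge r$. Under $\PP^0_{U,0}$, consider the $0$-islands of both $h$ and $-h$. An edge that is open for neither has weight $e^{-\beta(|h_x|+|h_y|)}$, whatever the signs. So, given $|h|$ and the open edges, these islands have independent symmetric signs. It follows that $\pi^0_{U,0}(\sgn h_x\sgn h_y)$ is the probability that $x$ and $y$ lie in the same one. By \eqref{sharp} and a union bound, there are $c_1>0$ and $r_1\ge1$ such that
\begin{equation}\label{zerofield}
\PP^0_{U,0}(\cA^0_x(r))\le e^{-c_1r}\qquad\text{for all }U,\ x\text{ and }r\ge r_1.
\end{equation}

\subsection{Estimates for a flat surface in a weak field}

\begin{proposition}[Stability of a facet]\label{propfield}
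There are $K\ge1$ and $\theta\in(0,\beta]$, depending only on $\beta$, with the following property. If $U$ fits in a square of $R\times R$ sites and $0\le\lambda\le\theta/R$, then
$$
\pi^0_{U,\lambda}(h_x)\le2K\qquad\text{for all }x\in U.
$$
\end{proposition}

\begin{proof}[Sketch of the proof]
A bound on the mean height bounds the entropy relative to zero field. This makes a large island at $x$ unlikely, and without such an island we may halve the box. Summing over scales bounds a quantile of $h_x$. The Markov property turns this into an improved bound on the mean.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfield}]
We shall choose an integer $K$, a power of two $R_0\ge8r_1$, and $\theta$. At the price of dividing $\theta$ by $2R_0$ at the end, it suffices to treat a power of two $R=R_1\ge R_0$. Set
$$
m(R,\lambda)=\max_{x\in U\subset\Lambda_R}\pi^0_{U,\lambda}(h_x),\qquad q(R,\lambda)=\max_{x\in U\subset\Lambda_R}\pi^0_{U,\lambda}(h_x\ge K).
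$$
The function $m(R_1,\cdot)$ is continuous and vanishes at $0$. So it is enough to fix $\lambda\in[0,\theta/R_1]$, assume $m(R_1,\lambda)\le3K$, and prove $m(R_1,\lambda)\le2K$.

\emph{Step 1: the quantile.} Let $R\le R_1$ and $x\in U\subset\Lambda_R$. Since $\pi^0_{U,0}(e^{\lambda S_U})\ge1$, the relative entropy satisfies
\begin{equation}\label{ent}
\mathrm{Ent}(\PP^0_{U,\lambda}\mid\PP^0_{U,0})\le\lambda\,\pi^0_{U,\lambda}(S_U)\le3K\lambda R^2.
\end{equation}
Recall that $\PP'(\cA)\le(\mathrm{Ent}(\PP'\mid\PP)+1)/\log(1/\PP(\cA))$ for any event $\cA$. For $R\ge R_0$, \eqref{zerofield} and \eqref{ent} therefore give
$$
\PP^0_{U,\lambda}(\cA^0_x(R/8))\le\frac{8(3K\lambda R^2+1)}{c_1R}.
$$
Apply Proposition \ref{propmarkov} with $W=U$, $k=0$ and $B=\{y\in U:|y-x|\le R/8\}$. Outside $\cA^0_x(R/8)$ the site $x$ is not removed. The remaining set fits in a square of side $R/2$, and its boundary condition is nonpositive. Hence, for $R$ a power of two,
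$$
q(R,\lambda)\le q(R/2,\lambda)+\frac{24K\lambda R}{c_1}+\frac8{c_1R}.
$$
At the smallest scale, \eqref{sharp}, \eqref{ent} and Pinsker's inequality give $q(R_0,\lambda)\le C_0K^{-2}+\sqrt{3K\theta R_0}$. Summing over $R=2R_0,4R_0,\dots,R_1$, we obtain
$$
q(R_1,\lambda)\le\frac{C_0}{K^2}+\frac8{c_1R_0}+\sqrt{3K\theta R_0}+\frac{48K\theta}{c_1}.
$$
We choose $K$ and $R_0$, and then $\theta$, so that each term is at most $1/16$. Thus $q(R_1,\lambda)\le1/4$.

\emph{Step 2: the mean.} Let $x\in U\subset\Lambda_{R_1}$ and $j\ge1$. Apply Proposition \ref{propmarkov} to $-h$, at level $-j$, with $B=W=U$. We obtain a random set $U'$ outside which $h<j$, and in which the conditional law of $h$ is $\pi^j_{U',\lambda}$. If $x\in U'$, the conditional probability of $h_x\ge j+K$ is at most $1/4$. That of $h_x\ge j$ is at least $1/2$, by symmetry at zero field and monotonicity. If $x\notin U'$, neither event occurs. Consequently
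$$
\pi^0_{U,\lambda}(h_x\ge j+K)\le\tfrac12\,\pi^0_{U,\lambda}(h_x\ge j),
$$
and so $\pi^0_{U,\lambda}(h_x)\le\sum_{j\ge1}\pi^0_{U,\lambda}(h_x\ge j)\le2K$.
\end{proof}

We record two consequences. Let $U$ fit in a square of side $R$, let $0\le2\lambda R\le\theta$, $r\ge r_1$ and $Q\subset U$. Then
\begin{equation}\label{conseq}
\PP^0_{U,\lambda}(\cA^0_x(r))\le e^{2K\lambda R^2-c_1r/2},\qquad \pi^0_{U,\lambda}(e^{\lambda S_Q})\le e^{2K\lambda|Q|}.
\end{equation}
For the first bound, note that $\log\pi^0_{U,0}(e^{2\lambda S_U})=\int_0^{2\lambda}\pi^0_{U,t}(S_U)\,dt\le4K\lambda R^2$, and use the Cauchy--Schwarz inequality and \eqref{zerofield}. For the second, the derivative of $\log\pi^0_{U,\lambda}(e^{tS_Q})$ at $t\in[0,\lambda]$ is the mean of $S_Q$ in a field that is at most $2\lambda$. It is therefore at most $2K|Q|$.

\subsection{Estimates for the restricted ensemble}

Fix $\mu,a>0$ and take $N$ large. Set
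$$
\eta=\min\Big(\frac\theta8,\frac{c_1}{512K}\Big),\qquad k=\lfloor aN\rfloor,\qquad\lambda=\frac\mu N,\qquad L=\Big\lfloor\frac{\eta N}\mu\Big\rfloor.
$$
Let $\cT$ be the set of pairs $(h,\xi)$ for which every $k$-island has diameter at most $L$. We define
\begin{equation}\label{defnu}
\hat\nu_N(h,d\xi)=\frac1{Z_*}\,e^{-H(h)+\lambda S_\Lambda(h)}\,1_\cT(h,\xi)\,\PP(d\xi),
\end{equation}
and we let $\nu_N$ be the law of $h$. The configuration $h=0$ shows that $Z_*\ge1$.

\begin{proposition}[Uniform estimates]\label{proprestr}
We have $Z_*<\infty$, and there is $C=C(\beta,\mu,a)$ such that
\begin{gather}
\nu_N(H\ge tN^2)\le e^{(C-t/4)N^2}\qquad\text{for all }t>0,\label{tail}\\
\hat\nu_N(\text{some $k$-island has diameter at least }L/4)\le N^2e^{-c_1L/16},\label{neck}\\
\nu_N\big(e^{\lambda(S_Q-k|Q|)}\big)\le e^{2K\lambda|Q|}\qquad\text{for all }Q\subset\Lambda\text{ of diameter at most }L.\label{ceil}
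\end{gather}
\end{proposition}

\begin{proof}
Fix $h$ and a set $\omega$ of open edges whose islands $I_i$ have diameter at most $L$. Put $\zeta_i=(h-k)1_{I_i}$. Edges between distinct islands are closed, so \eqref{closed} gives
$$
e^{-H(h)}\PP(\omega\mid h)\le\exp\Big(-H(h\wedge k)-\sum_iH(\zeta_i)\Big).
$$
By \eqref{poinc} and $\lambda(L+1)\le2\beta$, we have $\lambda S_\Lambda(h)\le\mu aN^2+\frac12\sum_iH(\zeta_i)$. Moreover, $H(h)\le H(h\wedge k)+\sum_iH(\zeta_i)$, and there are at most $4^{N^2}$ sets $\omega$. Hence
$$
e^{-H(h)+\lambda S_\Lambda(h)}\PP(\cT\mid h)\le4^{N^2}e^{\mu aN^2}e^{-H(h)/2}.
$$
Together with \eqref{tree}, this proves $Z_*<\infty$ and \eqref{tail}.

Now let $Q\subset\Lambda$ have diameter at most $L$. Let $B$ be the set of sites of $\Lambda$ within distance $L$ of $Q$. It fits in a square of side $R=4L$, and $2\lambda R\le\theta$. Apply Proposition \ref{propmarkov} with $W=\Lambda$. We can write $\cT=\cT'\cap\cT''$, where $\cT'$ is the diameter condition for the islands disjoint from $U$, and $\cT''$ is the one for the islands inside $U$.

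The event $\cT'$ belongs to $\cG$, and it implies $Q\subset U$. Given $\cG$, the event $\cT''$ is decreasing. So, under $\hat\nu_N$ and given $\cG$, the law inside $U$ is $\PP^{h\wedge k}_{U,\lambda}(\cdot\mid\cT'')$. By FKG and monotonicity, it is stochastically dominated by $\PP^k_{U,\lambda}$. The second bound in \eqref{conseq} now gives \eqref{ceil}. The first one, with $Q=\{x\}$, gives
$$
\hat\nu_N(\cA^k_x(L/4))\le e^{32K\eta L-c_1L/8}\le e^{-c_1L/16}.
$$
Summing over $x$ proves \eqref{neck}.
\end{proof}

\subsection{Convergence of the restricted ensembles}

We need the equilibrium variational principle. Results of this kind are due to Deuschel, Giacomin \& Ioffe \cite{DGI} and Sheffield \cite{Sh}. We include a proof, because the linear growth of $H$ requires a version in $BV$. Let $\cZ_N(u,\delta)$ be the sum of $e^{-H(h)}$ over $\|u_h-u\|_{L^1}<\delta$. Let $\cZ^a_N(u,\delta)$ be the same sum with the additional constraint $\max h\le aN$.

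\begin{proposition}[Variational principle]\label{propldp}
For $u\in BV(\Omega)$,
\begin{equation}\label{ub}
\lim_{\delta\to0}\limsup_{N\to\infty}N^{-2}\log\cZ_N(u,\delta)\le-F(u).
\end{equation}
If $u\le a$ with $a>0$, then for every $\delta>0$,
\begin{equation}\label{lb}
\liminf_{N\to\infty}N^{-2}\log\cZ^a_N(u,\delta)\ge-F(u).
\end{equation}
\end{proposition}

\begin{proof}
We begin with \eqref{lb}. By \eqref{approx}, we may assume $u\in C_c^\infty(\Omega)$ and $\max u<a$. Put $g_x=\lfloor Nu(x/N)\rfloor$. Fix $n$ and pack $\Lambda$ with $n\times n$ tiles, separated by single lines of sites. We impose $h=g$ outside the tiles. The edges that meet no tile contribute $O(N^2/n+nN)$ to the energy.

Let $p_Q$ be the value of $\nabla u$ at a point of $Q/N$, for a tile $Q$. For large $N$, the boundary values $g$ of $Q$ are within a bounded distance of an affine function of slope $p_Q$. By \eqref{bc}, $\log Z^g_Q\ge-n^2\sigma(p_Q)-o(n^2)$, uniformly in $Q$ and in large $N$. Up to shifts, only finitely many boundary conditions occur. So there is $m_n$ such that imposing $|h-g|\le m_n$ in $Q$ loses at most a factor $2$. The resulting configurations have $\|u_h-u\|_{L^\infty}=O(1/N)$, so they are counted in $\cZ^a_N(u,\delta)$. We let $N\to\infty$ and then $n\to\infty$.

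We turn to \eqref{ub}. Fix a small $\eps>0$. A $BV$ function is approximately differentiable in the $L^1$ sense almost everywhere \cite[Theorem 3.83]{AFP}. By Vitali's theorem, there are finitely many disjoint closed squares $Q_i\subset\Omega$ of sides $r_i$, and affine functions $\ell_i$ of slopes $p_i$, such that
$$
\int_{Q_i}|u-\ell_i|\le\eps^2r_i^3,\qquad\int_{Q_i}|\nabla u-p_i|+|D^su|_1(Q_i)\le\eps r_i^2,\qquad\int_{\Omega\setminus\bigcup Q_i}(1+|\nabla u|)\le\eps.
$$
For small $\delta$ and large $N$, every $h$ counted in $\cZ_N(u,\delta)$ satisfies
\begin{gather}
\sum_{x\in NQ_i}|h_x-N\ell_i(x/N)|\le2\eps^2r_i^3N^3,\label{near}\\
\sum_{xy:\ x,y\notin\bigcup NQ_i}|h_x-h_y|\ge N^2\big(|D^su|_1(\R^2)-2\eps\big).\label{sing}
\end{gather}
The second inequality is the lower semicontinuity of the variation on the open set $\R^2\setminus\bigcup Q_i$.

By \eqref{near} and the pigeonhole principle for concentric squares, there is a lattice square $B_i\subset NQ_i$, of side at least $(1-\eps)r_iN$, along whose outer boundary $\sum|h_x-N\ell_i(x/N)|\le C\eps r_i^2N^2$. The number of choices of $(B_i)$ is polynomial in $N$, so we may fix one. Fix also the heights outside $\bigcup B_i$. By \eqref{bc}, the sum over the heights in $B_i$ is at most
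$$
\exp\Big(-r_i^2N^2\big(\sigma(p_i)-C\eps(1+|p_i|)\big)\Big).
$$
At most $C\eps N^2$ sites of $\Lambda$ remain, and the remaining edges join them to $\Lambda^c$. Let $0<s<1$. We apply \eqref{sing} to a fraction $1-s$ of the energy of these edges and \eqref{tree} to the rest. The sum over the remaining heights is then at most
$$
\exp\Big(-(1-s)\beta N^2\big(|D^su|_1(\R^2)-2\eps\big)\Big)\coth(s\beta/2)^{C\eps N^2}.
$$
As $\eps\to0$, the sum $\sum r_i^2(1+|p_i|)$ stays bounded and $\sum r_i^2\sigma(p_i)\to\int_\Omega\sigma(\nabla u)$. Letting $\eps\to0$ and then $s\to0$, we obtain \eqref{ub}.
\end{proof}

\begin{proposition}[Concentration]\label{propconc}
Assume that \eqref{obst} has a unique minimizer $u$. For every $\delta>0$ there is $c_\delta>0$ such that, for large $N$,
\begin{equation}\label{conc}
\nu_N\big(\|u_h-u\|_{L^1}\ge\delta\big)\le e^{-c_\delta N^2}.
\end{equation}
Furthermore, $\nu_N$ is well prepared for $u$.
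\end{proposition}

\begin{proof}
Write $J(g)=F(g)-\mu\int g$, and note that $\lambda S_\Lambda(h)=\mu N^2\int u_h$. A configuration with $\max h\le aN$ has no $k$-island. So \eqref{lb} yields
\begin{equation}\label{Zlb}
\liminf_{N\to\infty}N^{-2}\log Z_*\ge-J(u).
\end{equation}
By \eqref{tail}, we may restrict $u_h$ to the set of $g$ with $\beta|Dg|_1(\R^2)\le t$ and $\|g-u\|_{L^1}\ge\delta$, for a large fixed $t$. This set is compact in $L^1$. It is thus enough to show that each $g\in BV(\Omega)\setminus\{u\}$ has a neighborhood of probability at most $e^{-cN^2}$, with $c$ depending on $g$.

If $g\le a$, then $J(g)>J(u)$, and the claim follows from \eqref{ub} and \eqref{Zlb}. Otherwise there are $\gamma>0$ and a square $Q'\subset\Omega$, of side less than $\eta/(2\mu)$, on which the mean of $g$ exceeds $a+2\gamma$. Let $Q=NQ'\cap\Z^2$. If $u_h$ is close to $g$ and $N$ is large, then $S_Q-k|Q|\ge\gamma N|Q|$. By \eqref{ceil}, this has probability at most $\exp(-\lambda|Q|(\gamma N-2K))\le e^{-cN^2}$. This proves \eqref{conc}.

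Let $\mathcal F_N=\sum_h\nu_N(h)(H(h)+\log\nu_N(h))$. By \eqref{defnu},
$$
\mathcal F_N\le\mu N^2\,\nu_N\Big(\int u_h\Big)-\log Z_*.
$$
The variables $\int u_h$ are uniformly integrable by \eqref{poinc} and \eqref{tail}. So \eqref{conc} and \eqref{Zlb} give $\limsup N^{-2}\mathcal F_N\le F(u)$. Conversely, let $\alpha_N=\nu_N(\|u_h-u\|_{L^1}<\delta)$. The log-sum inequality and \eqref{tree} give
$$
\mathcal F_N\ge-\alpha_N\log\cZ_N(u,\delta)-(1-\alpha_N)CN^2-\log2.
$$
Since $\alpha_N\to1$, \eqref{ub} gives $\liminf N^{-2}\mathcal F_N\ge F(u)$. This last argument applies to any laws with profile $u$.
\end{proof}

\subsection{Proof of Theorem \ref{thmfrozen}}\label{secfrozen}

Let $\cB$ be the event that some $k$-island has diameter at least $L/4$, or that $\|u_h-u\|_{L^1}\ge\delta$. Put $c=c_1\eta/100$, which depends only on $\beta$. By \eqref{neck} and \eqref{conc}, for large $N$,
\begin{equation}\label{bad}
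\hat\nu_N(\cB)\le e^{-3cN/\mu}.
\end{equation}

Sample $(h(0),\xi)$ from $\hat\nu_N$ and keep $\xi$ fixed. Let $h(t)$ follow \eqref{micro}; this process does not use the marks. Let $\tilde h(t)$ start from $h(0)$ and follow the same rates, except that jumps leaving $\cT_\xi=\{h:(h,\xi)\in\cT\}$ are suppressed. We couple the two processes so that they agree until the first suppressed jump.

Jumps preserve $S_\Lambda$. Hence detailed balance holds also for the weight $e^{-H+\lambda S_\Lambda}$, and $(\tilde h(t),\xi)$ is stationary with law $\hat\nu_N$. We can realize $\tilde h$ as a stationary discrete-time chain, updated at the rings of an independent Poisson clock of rate $4c_*N^2$. By a union bound, the probability that $(\tilde h,\xi)$ visits $\cB$ before time $N^4e^{cN/\mu}$ is at most
$$
\big(1+4c_*N^6e^{cN/\mu}\big)\hat\nu_N(\cB)\le e^{-cN/\mu}.
$$

It remains to check that no jump is suppressed outside $\cB$. In a jump from $x$ to $y$, lowering $h_x$ can only shrink islands, and raising $h_y$ can only open edges at $y$. If all islands had diameter less than $L/4$, they now have diameter less than $L/2+2\le L$. So, as long as $\cB$ is not visited, $h(t)=\tilde h(t)$ and the profile is within $\delta$ of $u$. This is \eqref{frozen}. The laws $\nu_N$ are well prepared by Proposition \ref{propconc}. \qed

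\section{The problem \eqref{macro}}

\subsection{Estimates for the obstacle problem}

Let $s(r)=\sigma(re_1)-\sigma(0)$. This function is even and strictly convex, with slope $\beta$ at infinity. By symmetry and convexity, $\sigma(p)\ge\sigma(p_1e_1)$. Hence $\tau\in\partial s(r)$ implies $\tau e_1\in\partial\sigma(re_1)$. For $P>0$, let $\tau_P\in(0,\beta)$ be the left derivative of $s$ at $P$, and set
$$
\kappa(P)=P\tau_P-s(P)>0.
$$

\begin{proposition}[Lipschitz estimate]\label{proplip}
If $\mu,a>0$ and $\mu a\le\kappa(P)$, then \eqref{obst} has a unique minimizer. It is nonnegative, and its extension by zero is $P$-Lipschitz.
\end{proposition}

\begin{proof}
We use the classical method of barriers and translations. Every minimizer $u$ is nonnegative, because $G(u^+)\le G(u)$ by \eqref{submod}, and $\mu>0$.

\emph{Step 1: a barrier.} The Legendre transform $s^*$ is even and $C^1$ on $(-\beta,\beta)$. It satisfies $s^*(0)=0$, $s^*(\tau_P)=\kappa(P)$ and $(s^*)'(\tau_P)=P$. On $\overline\Omega$, define
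$$
\tau(z)=(\tau_P-\mu z_1)^+,\qquad\psi(z)=\frac{\kappa(P)-s^*(\tau(z))}\mu.
$$
Then $\nabla\psi=(s^*)'(\tau)e_1$. Thus $0\le\psi\le Pz_1$ and $\tau e_1\in\partial\sigma(\nabla\psi)$. Where $\tau=0$ we have $\psi\ge a$.

Let $g=(u-\psi)^+$ in $\Omega$, extended by zero. Then $\partial_1\tau=-\mu$ wherever $g>0$. We also have $|D^su|_1=|D^s(u-g)|_1+|D^sg|_1$. Inside $\Omega$ this follows by splitting $u-\psi$ into its positive and negative parts, and on $\partial\Omega$ it holds because all the traces are nonnegative. Therefore
\begin{align*}
F(u)-F(u-g)&=\int_{\{g>0\}}\big(\sigma(\nabla\psi+\nabla g)-\sigma(\nabla\psi)\big)+\beta|D^sg|_1(\overline\Omega)\\
&\ge\int_{\overline\Omega}\tau\,dD_1g=\mu\int_\Omega g.
\end{align*}
Since $\sigma$ is strictly convex and $\tau\le\tau_P<\beta$, the inequality is strict unless $Dg=0$. As $u$ is a minimizer, $g=0$, and so $u\le Pz_1$. The other three sides are treated in the same way. We conclude that
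\begin{equation}\label{barrier}
0\le u\le P\,\mathrm{dist}(\cdot,\Omega^c).
\end{equation}

\emph{Step 2: translations.} The set of minimizers is compact in $L^1$, and it is closed under maxima by \eqref{submod}. So a minimizer $u$ with the largest integral lies above all the others. Fix $y\in\R^2$ and let $g=u(\cdot+y)-P|y|$. By \eqref{barrier}, the functions
$$
u\vee g\qquad\text{and}\qquad(u\wedge g)(\cdot-y)+P|y|
$$
vanish outside $\Omega$ and are at most $a$. Their integrals add up to $2\int u$. By \eqref{submod}, their values of $G$ add up to at most $2G(u)$. So both are minimizers, and hence $g\le u$. Since $y$ is arbitrary, $u$ is $P$-Lipschitz.

If $u'$ is another minimizer, strict convexity gives $\nabla u'=\nabla u$ a.e. Thus $F(u')\ge F(u)$, and therefore $\int u'\ge\int u$. Since $u'\le u$, we get $u'=u$.
\end{proof}

\subsection{Proof of Theorem \ref{thmcurve}}

Put $\kappa=\kappa(P)$, $A=8\beta/\kappa$ and $a_0=1/A$. For $a>0$ and $0<\mu\le\kappa/a$, let $U_{\mu,a}$ be the minimizer of \eqref{obst}. It depends continuously on $\mu$ in the uniform norm, by the Arzel\`a--Ascoli theorem, lower semicontinuity and uniqueness. Comparison with $0$ gives $G(U_{\mu,a})\le\mu a$, so $U_{\mu,a}\to0$ as $\mu\to0$. Comparison with $a1_\Omega$, for which $G=4\beta a$, gives
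$$
\int U_{\kappa/a,a}\ge a-\tfrac12Aa^2.
$$
So every $v\in(0,a-\frac12Aa^2]$ is the volume of some $U_{\mu,a}$. That function is then the unique minimizer $u_{v,a}$ of $F$ under the constraints $\int u=v$ and $u\le a$, and $\mu\le\kappa/a\le\kappa/v$. The function $a-\frac12Aa^2$ increases on $[0,a_0]$. Hence, for small $v$, this construction covers all $a\in[v+Av^2,a_0]$.

Suppose that $\max u_{v,a}<a$. By convexity, $u_{v,a}$ then minimizes $F-\mu\int$ among all bounded functions, and by \eqref{approx} in all of $BV(\Omega)$. So it is a Wulff shape. It is the only one of volume $v$: by strict convexity any other has the same $\nabla u$, and therefore no singular part. Moreover, comparison with $u_{v,a}+1_\Omega$ shows that $\mu\le4\beta$.

The function $u_{v,a_0}$ is nonnegative and $P$-Lipschitz, and it has volume $v$. So its maximum $a^*$ tends to $0$ with $v$. For small $v$, the previous paragraph shows that $u_{v,a_0}$ is the unique Wulff shape $w_v$. It also solves \eqref{obst} with ceiling $a^*$ and some $\mu\le4\beta$. Let $P'=1/(4A)$, and take $v$ so small that $4\beta a^*\le\kappa(P')$ and $a^*\le P'$. Proposition \ref{proplip} gives $w_v\le P'z_1$, and thus
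$$
a^*-v=\int_\Omega(a^*-w_v)\ge\int_0^1(a^*-P'z_1)^+dz_1=\frac{(a^*)^2}{2P'}\ge2Av^2.
$$
This proves (1).

Clearly $u_{v,a^*}=w_v$. For $a<a^*$ we have $u_{v,a}\ne w_v$, so $F(u_{v,a})>F(w_v)$. In particular $u_{v,a}$ is not a Wulff shape, which forces $\max u_{v,a}=a$. Finally, the constrained minimum of $F$ is a finite convex function of $a\in(v,\infty)$, hence continuous. Compactness, lower semicontinuity and uniqueness then give the continuity of $a\mapsto u_{v,a}$. \qed

\subsection{Proof of Theorem \ref{thmmain}}

Write $u=u_{v,a}$. By Theorem \ref{thmcurve}, $u$ is the unique minimizer of \eqref{obst} for some $\mu\le\kappa/v$. So (1) follows from Theorem \ref{thmfrozen}, with $c=c(\beta)v/\kappa$.

Suppose that $u(t)\equiv u$ is a weak solution. Since $H^1(\Omega)$ is separable, for a.e.\ $t$ we have $\int\sM\nabla\phi\cdot\nabla\psi=0$ for all $\psi\in H^1(\Omega)$. The choice $\psi=\phi(t)$ shows that $\phi(t)$ is constant. Then \eqref{subdiff} with $g=w_v$ gives $F(w_v)\ge F(u)$, which contradicts Theorem \ref{thmcurve}. This proves (2).

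We are left with the spectral gap. Let $\pi_V$ be the measure proportional to $e^{-H}$ on $\{S_\Lambda=V\}$. Fix a small $\delta$ and let $\cB$ be as in Subsection \ref{secfrozen}. Under $\hat\nu_N$, given $\xi$ and $S_\Lambda=V$, the law of $h$ is $\pi_V(\cdot\mid\cT_\xi)$. By \eqref{bad}, we can choose $\xi$ and $V$ such that
$$
\pi_V\big((h,\xi)\in\cB\mid\cT_\xi\big)\le e^{-3cN}.
$$
In particular, $|V-vN^3|\le\delta N^3$ and $\pi_V(\cT_\xi)\le2\pi_V(\|u_h-u\|_{L^1}<\delta)$.

Take a configuration whose profile is within $\delta$ of $w_v$. We can make its volume equal to $V$ by adding on $\Lambda$ an integer of modulus at most $2\delta N+1$, and then adding $1$ on an initial segment of $\Lambda$ in lexicographic order. This changes $H$ by at most $C(\delta N^2+N)$, and the map is $O(N^3)$-to-one. By \eqref{lb}, for large $N$,
$$
\sum_{S_\Lambda(h)=V}e^{-H(h)}\ge e^{-N^2(F(w_v)+C\delta)}.
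$$
Since $F(u)>F(w_v)$, \eqref{ub} now shows that $\pi_V(\cT_\xi)\le1/2$ if $\delta$ is small and $N$ is large.

A jump can leave $\cT_\xi$ only from $\cB$. So the Dirichlet form of $1_{\cT_\xi}$ in $L^2(\pi_V)$ is at most $4c_*N^2e^{-3cN}\pi_V(\cT_\xi)$, while its variance is at least $\pi_V(\cT_\xi)/2$. Hence the gap is at most $e^{-cN}$ for large $N$. Letting $\delta\to0$ slowly with $N$, we get $V=(v+o(1))N^3$. \qed

\end{document}
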